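# Optimal constants in the decoupling inequalities for U-statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** De la Peña and Montgomery-Smith proved that the tails of a Banach-space-valued U-statistic of order $k$ and of its decoupled version are comparable, up to unspecified constants depending on $k$. For every $k$, and in both directions, we find the exact smallest factor by which the threshold must be rescaled. At this threshold we also find the optimal order of the loss in probability: $e^{\Theta(k)}$ for decoupling and $k!\,e^{O(k)}$ for the reverse inequality. The same threshold factors are the best constants for convex functions and for each $L^p$ norm, $1\le p<\infty$. For $k=2$ they are $7$ and $3$.

## 1. Introduction

Let $n\ge k\ge2$, and let $I$ be the set of $k$-tuples $\mathbf i=(i_1,\dots,i_k)$ of distinct elements of $[n]=\{1,\dots,n\}$. Let $X_1,\dots,X_n$ be independent random variables in a measurable space $\mathcal X$. Let $Y=(Y_{ij})_{i\le n,\,j\le k}$ be an array of independent variables, with $Y_{ij}$ distributed as $X_i$. Let $f_{\mathbf i}$, $\mathbf i\in I$, be measurable maps from $\mathcal X^k$ to a separable real Banach space. No integrability is assumed. Put
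$$
U=\sum_{\mathbf i\in I}f_{\mathbf i}(X_{i_1},\dots,X_{i_k}),\qquad
\mathcal D(y)=\sum_{\mathbf i\in I}f_{\mathbf i}(y_{i_11},\dots,y_{i_kk}),\qquad D=\mathcal D(Y).
$$
The kernels are *symmetric* if, for every $\mathbf i$ and every permutation $\pi$ of $[k]$,
$$f_{i_1\dots i_k}(X_{i_1},\dots,X_{i_k})=f_{i_{\pi(1)}\dots i_{\pi(k)}}(X_{i_{\pi(1)}},\dots,X_{i_{\pi(k)}})\quad\text{a.s.}$$
Throughout, $\Phi:[0,\infty)\to[0,\infty)$ is convex and nondecreasing.

### Known results

De la Peña and Montgomery-Smith [4] proved that there are $A,B$, depending only on $k$, such that
$$\mathbb P(\|U\|\ge At)\le B\,\mathbb P(\|D\|\ge t)\qquad(t>0).\tag{1}$$
For symmetric kernels they also proved the reverse inequality
$$\mathbb P(\|D\|\ge At)\le B\,\mathbb P(\|U\|\ge t)\qquad(t>0).\tag{2}$$
They take $A=B$ and give no values. Their proof of (1) is an induction on $k$. O'Donnell and Zhao [11, §2.1] stress that $A$ and $B$ should be kept apart, $A$ being the more important, and they record $A=B=k^{O(k)}$ for (2).

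For the inequality $\mathbb E\Phi(\|U\|)\le\mathbb E\Phi(A\|D\|)$, de la Peña [2] obtained $A=8$ when $k=2$. The standard bound for general $k$ is
$$A=2^k\prod_{j=2}^k(j^j-1)=k^{\Theta(k^2)},$$
with $2^{2k-2}(k-1)!$ in the reverse direction; see de la Peña and Giné [3, Theorem 3.1.1].

Better constants are known for special kernels. For homogeneous multilinear forms in symmetric variables, Kwapień [9] obtained $k^k$ and $k^k/k!$ in the convex inequalities, with improvements for stable variables. Carando, Marceca and Sevilla-Peris [1] improved these bounds under cotype assumptions. To my knowledge, the optimal constants for general kernels were not known.

### New results

With the convention $0^0=1$, define
$$
\Lambda_k=(k-1)\sum_{m=0}^k\binom km m^m\,|m-1|^{k-m-1},\qquad
\kappa_k=\frac1{k!}\sum_{m=1}^k\binom km m^k .
$$

| $k$ | 2 | 3 | 4 |
|---|---|---|---|
| $\Lambda_k$ | 7 | 53 | 655 |
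| decoupling constant in [3, Theorem 3.1.1] | 12 | 624 | 318240 |
| $\kappa_k$ | 3 | 9 | 85/3 |

As $k\to\infty$, we have $\Lambda_k^{1/k}\sim\gamma k$ and $\kappa_k^{1/k}\to e\gamma$, where $\gamma\approx1.3211$ (Section 8).

**Theorem 1 (decoupling).** For arbitrary kernels and all $t>0$,
$$\mathbb P(\|U\|\ge\Lambda_kt)\le 41\cdot1660^k\;\mathbb P(\|D\|\ge t),
\qquad \mathbb E\Phi(\|U\|)\le\mathbb E\Phi(\Lambda_k\|D\|).$$

**Theorem 2 (reverse inequality).** For symmetric kernels and all $t>0$,
$$\mathbb P(\|D\|\ge\kappa_kt)\le 4\cdot14^k\,k!\;\mathbb P(\|U\|\ge t),
\qquad \mathbb E\Phi(\|D\|)\le\mathbb E\Phi(\kappa_k\|U\|).$$

**Theorem 3 (optimality).** Fix $k\ge2$, and consider constants depending only on $k$.

**(a)** If $A<\Lambda_k$, then (1) fails for every finite $B$. If $A<\kappa_k$, then (2) fails for every finite $B$. Both failures occur for i.i.d. variables and a single real symmetric kernel.

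**(b)** For each $1\le p<\infty$, the constants $\Lambda_k$ and $\kappa_k$ are best possible for $\Phi(x)=x^p$. This holds already for i.i.d. variables and a single symmetric kernel with values in a finite-dimensional $\ell_\infty$ space.

**(c)** Whatever the value of $A$, inequality (1) requires $B\ge(4/3)^{\lfloor k/2\rfloor}$, and inequality (2) requires $B\ge k!$.

Thus the thresholds in Theorems 1 and 2 are exact, and the probability factors are optimal up to the base of the exponential. We do not determine the optimal bases.

**Corollary 4.** For every $k\ge1700$, the least constant $C_k$ in the inequality
$$\mathbb P(\|U\|\ge t)\le C_k\,\mathbb P(C_k\|D\|\ge t)$$
of [4] is exactly $\Lambda_k$.

Indeed, $\Lambda_k\ge k^k\ge41\cdot1660^k$ for such $k$, so the corollary follows from Theorems 1 and 3(a).

Theorem 2 is obtained by tracking constants in the argument of [4]; what is new about it is its optimality. Theorem 1 has two new ingredients. The first is an interpolation formula that replaces the induction on $k$. The second is an anticoncentration estimate on $[m]^n$ whose constant does not depend on $m$. The usual hypercontractive argument would lose $k^{\Theta(k)}$ in probability.

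### Two quoted facts

A function on a product set has *degree at most $k$* if it is a sum of functions that each depend on at most $k$ coordinates. We use the following results from O'Donnell [10, Theorems 9.22 and 10.23]. In both, $F$ is real of degree at most $k$ and the measure is uniform:
$$\|F\|_2\le e^k\|F\|_1\qquad\text{on }\{0,1\}^n,\tag{3}$$
$$\mathbb P(F\ge\mathbb EF)\ge\tfrac14(e^2m/2)^{-k}\qquad\text{on }[m]^n.\tag{4}$$

## 2. Interpolation on the simplex

A polynomial is *multi-affine* if it is affine in each variable separately. Let
$$\Delta=\Big\{v\in[0,1]^k:\sum_jv_j\le1\Big\}.$$
For nonempty $S\subseteq[k]$ let $u_S=\mathbf 1_S/|S|\in\Delta$, and let $u_\emptyset=0$. Put
$$w_m=(1-k)\,m^m(1-m)^{k-m-1}\qquad(0\le m\le k).$$
Then $\sum_{S\subseteq[k]}|w_{|S|}|=\Lambda_k$.

**Lemma 5.** Every multi-affine polynomial $q$ on $\mathbb R^k$, with coefficients in a real vector space, satisfies
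$$q(1,\dots,1)=\sum_{S\subseteq[k]}w_{|S|}\,q(u_S).$$

*Proof.* It suffices to take $q(v)=\prod_{j\in R}v_j$. Let $d=k-|R|$. Only the sets $S\supseteq R$ contribute. Grouping them by $l=k-|S|$, the right side becomes
$$\sum_{l=0}^d\binom dl(1-k)(1-k+l)^{l-1}(k-l)^{d-l}.$$
Abel's binomial identity states that
$$\sum_{l=0}^d\binom dl x(x+l)^{l-1}(y-l)^{d-l}=(x+y)^d.$$
Taking $x=1-k$ and $y=k$ shows that our sum equals $1$. ∎

For $k=2$ the formula reads $q(1,1)=4q(\frac12,\frac12)-q(1,0)-q(0,1)-q(0,0)$.

The next lemma supplies the extremal examples. Its proof uses a classical equalization argument, as in Hoeffding [6].

**Lemma 6.** For any $c_0,\dots,c_k\in[-1,1]$ there is a real symmetric multi-affine polynomial $q$ such that $q(u_S)=c_{|S|}$ for all $S$, and $|q|\le1$ on $\Delta$.

*Proof.* Let $e_r$ be the $r$th elementary symmetric polynomial, with $e_0=1$. The value $e_r(u_S)$ depends only on $r$ and $|S|$. It vanishes for $r>|S|$ and is nonzero for $r=|S|$. So the conditions on $q=\sum_{r=0}^ka_re_r$ form an invertible triangular system.

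Among the maximizers of $q$ on $\Delta$, choose $v$ with the fewest nonzero coordinates. We claim that $v=u_S$ for some $S$. We may assume $v\ne0$.

Suppose $\sum_jv_j<1$. Then a positive coordinate can be moved in both directions. Since $q$ is affine in that coordinate, maximality forces it to be constant in that coordinate. Setting the coordinate to zero contradicts the choice of $v$. Hence $\sum_jv_j=1$.

Suppose $v_a,v_b$ are positive and unequal. Fix their sum and all other coordinates. By symmetry, $q$ then has the form $\alpha+\beta v_av_b$. The product $v_av_b$ can be both increased and decreased, so $\beta=0$. Moving all the mass of $v_a$ to $v_b$ again contradicts the choice of $v$.

This proves the claim, so $q\le1$ on $\Delta$. The same argument applies to $-q$. ∎

## 3. The coupling and the convex inequality

Let $Y^0,Y^1$ be copies of $Y$ such that $X,Y^0,Y^1$ are independent, and write $W=(X,Y^0,Y^1)$. Put $\nu_{ij}=\frac12(\delta_{Y^0_{ij}}+\delta_{Y^1_{ij}})$ and
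$$q_W(v)=\sum_{\mathbf i\in I}\int f_{\mathbf i}\;d\bigotimes_{j=1}^k\big(v_j\delta_{X_{i_j}}+(1-v_j)\nu_{i_jj}\big).$$
These integrals are finite sums. The polynomial $q_W$ is multi-affine and $q_W(1,\dots,1)=U$. By Lemma 5,
$$U=\sum_{S\subseteq[k]}w_{|S|}\,q_W(u_S).\tag{5}$$

Fix $S\ne\emptyset$. Let $J$ be uniform on $S^n$ and $\sigma$ uniform on $\{0,1\}^{n\times k}$, with $W,J,\sigma$ independent. Define the array $Z=Z^S$ by
$$Z_{ij}=\begin{cases}X_i&\text{if }J_i=j,\\ Y_{ij}^{\sigma_{ij}}&\text{otherwise.}\end{cases}$$
For $S=\emptyset$ there is no $J$, and we put $Z_{ij}=Y_{ij}^{\sigma_{ij}}$. This is a variant of the familiar random partition argument for decoupling. We write $\mathbb E_J$ and $\mathbb E_\sigma$ for averages over the indicated variable alone.

For every fixed $(J,\sigma)$, each $X_i$ is used at most once, so $Z$ has the law of $Y$. For fixed $W$, the rows of $Z$ are independent, and $Z_{ij}$ has law $v_j\delta_{X_i}+(1-v_j)\nu_{ij}$ with $v=u_S$. Each term of $\mathcal D$ uses distinct rows. Therefore
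$$q_W(u_S)=\mathbb E_{J,\sigma}\,\mathcal D(Z^S).\tag{6}$$

By (5) and (6), $U$ is a finite convex combination, with deterministic weights, of random vectors each distributed as $\Lambda_kD$ or $-\Lambda_kD$. Convexity of $\Phi(\|\cdot\|)$ gives the second inequality of Theorem 1.

## 4. Anticoncentration independent of the alphabet size

Let $S$ be a set of size $m\ge2$, and give $S^n$ the uniform measure. A real function $g$ on $S^n$ has the orthogonal Hoeffding decomposition $g=\sum_{R\subseteq[n]}g_R$, where $g_R$ depends only on the coordinates in $R$ and has mean zero in each of them. For $\rho>0$ put
$$T_\rho g=\sum_R\rho^{|R|}g_R,\qquad Q_\rho(g)=\langle g,T_\rho g\rangle=\sum_R\rho^{|R|}\|g_R\|_2^2.$$
For $\rho\le1$ we have $\langle g,T_\rho g'\rangle=\mathbb E\,g(J)g'(J')$, where $(J,J')$ is a *$\rho$-correlated pair*. This means that $J$ is uniform and that, independently for each $i$, the coordinate $J_i'$ is copied from $J_i$ with probability $\rho$ and is otherwise resampled. Set
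$$\theta=\frac3{m+2}.$$

The following lemma is proved by the usual induction for Bonami's lemma [10, Chapter 9]. It is in the spirit of the global hypercontractivity of Keevash, Lifshitz, Long and Minzer [8].

**Lemma 7.** For all real functions $g,g'$ on $S^n$,
$$\langle g^2,T_\theta(g'^2)\rangle\le Q_{5/2}(g)\,Q_{5/2}(g').$$

*Proof.* First let $n=1$. Since $T_\theta$ is positive semidefinite, Cauchy–Schwarz reduces the claim to the case $g=g'$. Write $g=a+b$, where $a$ is constant, $\mathbb Eb=0$ and $\|b\|_2=\beta$. For $x\in S$,
$$b(x)^2=\Big(\sum_{y\ne x}b(y)\Big)^2\le(m-1)\big(m\beta^2-b(x)^2\big).$$
Thus $b(x)^2\le(m-1)\beta^2$, and so $\operatorname{Var}(b^2)\le(m-2)\beta^4$. By the triangle and Cauchy–Schwarz inequalities,
$$\operatorname{Var}(g^2)\le\big(2|a|\beta+\sqrt{m-2}\,\beta^2\big)^2\le(m+2)(a^2\beta^2+\beta^4).$$
Hence
$$Q_\theta(g^2)=(a^2+\beta^2)^2+\theta\operatorname{Var}(g^2)\le a^4+5a^2\beta^2+4\beta^4\le\big(a^2+\tfrac52\beta^2\big)^2,$$
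as required.

Now let $n>1$. Take an orthonormal basis $\chi_0=1,\chi_1,\dots,\chi_{m-1}$ of $L^2(S)$, and expand in the last coordinate:
$$g=\sum_rg_r\otimes\chi_r,\qquad g'=\sum_sg'_s\otimes\chi_s.$$
Put $c_0=1$ and $c_r=5/2$ for $r\ge1$. Let $(J,J')$ be $\theta$-correlated. Apply the case $n=1$ conditionally on the first $n-1$ pairs of coordinates, and then apply the induction hypothesis:
$$
\begin{aligned}
\mathbb E\,g(J)^2g'(J')^2&\le\sum_{r,s}c_rc_s\,\mathbb E\,g_r(J_{<n})^2g_s'(J'_{<n})^2\\
&\le\sum_{r,s}c_rc_s\,Q_{5/2}(g_r)Q_{5/2}(g'_s)=Q_{5/2}(g)Q_{5/2}(g').\qquad∎
\end{aligned}
$$

**Lemma 8.** Let $F$ be a real function of degree at most $k$ on $S^n$, with $\mathbb EF=0$ and $\mathbb EF_+=1$, where $F_+=\max(F,0)$. Then $h=\sqrt{F_+}$ satisfies $Q_{1/2}(h)\ge\frac14e^{-2k}$.

*Proof.* Let $J^0,J^1$ be independent and uniform on $S^n$. For $\tau\in\{0,1\}^n$ put $J^\tau=(J_i^{\tau_i})_{i\le n}$. For a function $g$ on $S^n$, let $[g]=2^{-n}\sum_\tau g(J^\tau)$, so that $\mathbb E[g]=\mathbb Eg$.

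If $\tau,\tau'$ are independent and uniform, then $(J^\tau,J^{\tau'})$ is a $\frac12$-correlated pair. Therefore $\mathbb E\big([h]^2\big)=Q_{1/2}(h)$.

For fixed $J^0,J^1$, the function $\tau\mapsto F(J^\tau)$ has degree at most $k$. By (3),
$$[h^4]\le[F^2]\le e^{2k}\,[\,|F|\,]^2.$$
Hölder's inequality in $\tau$ now gives
$$[h^2]\le[h]^{2/3}[h^4]^{1/3}\le e^{2k/3}\big([h]^2\big)^{1/3}[\,|F|\,]^{2/3}.$$
Take expectations and apply Hölder's inequality again. Since $\mathbb Eh^2=1$ and $\mathbb E|F|=2$, we obtain $1\le e^{2k/3}Q_{1/2}(h)^{1/3}\,2^{2/3}$. ∎

**Proposition 9.** Let $F$ be a real function of degree at most $k$ on $S^n$, with $\mathbb EF=0$. If $\psi\ge\mathbf 1_{\{F\ge0\}}$ pointwise, then
$$Q_{1/\theta}(\psi)\ge(4e^{2k})^{-8/3}.$$

*Proof.* If $F\equiv0$, then $Q_{1/\theta}(\psi)\ge(\mathbb E\psi)^2\ge1$. Otherwise normalize so that $\mathbb EF_+=1$, and put
$$h=\sqrt{F_+},\qquad g=T_{1/2}h,\qquad\lambda=\langle h,g\rangle=Q_{1/2}(h).$$
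We have $\sum_R\|h_R\|_2^2=1$ and $5/8\le2^{-2/3}$. So Jensen's inequality gives
$$Q_{5/2}(g)=\sum_R(5/8)^{|R|}\|h_R\|_2^2\le\lambda^{2/3}.$$
The function $h$ has $L^2$ norm one and vanishes outside $\{F\ge0\}$. Using Cauchy–Schwarz twice, and then Lemma 7, we get
$$
\lambda^2\le\mathbb E\,g^2\mathbf 1_{\{F\ge0\}}\le\langle g^2,\psi\rangle
\le Q_\theta(g^2)^{1/2}\,Q_{1/\theta}(\psi)^{1/2}
\le\lambda^{2/3}\,Q_{1/\theta}(\psi)^{1/2}.
$$
Thus $Q_{1/\theta}(\psi)\ge\lambda^{8/3}$. Lemma 8 completes the proof. ∎

## 5. The tail inequality in Theorem 1

The form $Q_{1/\theta}$ can be much larger than the squared $L^2$ norm. The next lemma shows that, for our coupling, it is controlled on average over $W$. This is the reason for using two auxiliary arrays $Y^0,Y^1$.

**Lemma 10.** Let $S\subseteq[k]$ have size $m\ge2$, and let $\theta=3/(m+2)$. For a real function $\phi$ with $\mathbb E\phi(Y)^2<\infty$, define $\psi_W(J)=\mathbb E_\sigma\phi(Z^S)$. Then
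$$\mathbb E\,Q_{1/\theta}(\psi_W)\le\mathbb E\phi(Y)^2.$$

*Proof.* We must show that $\phi\mapsto T_{\theta^{-1/2}}\psi_W$ is a contraction from $L^2(Y)$ to $L^2(W,J)$. This operator is bounded. By independence of the rows, it agrees on product functions with the tensor product of the corresponding one-row operators, and hence equals that tensor product. A tensor product of Hilbert space contractions is a contraction. It therefore suffices to treat one row, and we drop the index $i$.

Now $\phi$ is a function of $k$ i.i.d. variables. Let $\phi=\sum_{R\subseteq[k]}\phi_R$ be its Hoeffding decomposition. Put $\psi_0=\int\phi\,d(\nu_1\otimes\dots\otimes\nu_k)$. For $j\in S$, let $\psi_j=\psi_W(j)$; this is the same integral with $\nu_j$ replaced by $\delta_X$.

Fix $j\in S$. Both $\psi_j$ and $\psi_0$ are linear combinations of the random variables $\phi_R\big((z_l)_{l\in R}\big)$, where
$$z_l\in\{Y_l^0,Y_l^1\}\quad(l\ne j),\qquad z_j\in\{X,Y_j^0,Y_j^1\}.$$
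Different choices of $R$ and $(z_l)_{l\in R}$ involve different sets of independent variables. Each $\phi_R$ is centered in each argument, so these random variables are orthogonal. Summing the squared coefficients gives
$$
\mathbb E\psi_j^2=\sum_R2^{-|R|}(1+\mathbf 1_{j\in R})\|\phi_R\|_2^2,\qquad
\mathbb E(\psi_j-\psi_0)^2=3\sum_{R\ni j}2^{-|R|}\|\phi_R\|_2^2 .
$$
In the second identity we used $2^{-(|R|-1)}(1+\frac14+\frac14)=3\cdot2^{-|R|}$.

Since $\theta^{-1}-1=(m-1)/3$,
$$
Q_{1/\theta}(\psi_W)=\mathbb E_J\psi_J^2+\frac{m-1}3\operatorname{Var}_J\psi_J
\le\frac1m\sum_{j\in S}\Big(\psi_j^2+\frac{m-1}3(\psi_j-\psi_0)^2\Big).
$$
Taking expectations,
$$\mathbb E\,Q_{1/\theta}(\psi_W)\le\sum_R2^{-|R|}\big(1+|R\cap S|\big)\|\phi_R\|_2^2\le\|\phi\|_2^2.\qquad∎$$

**Proof of the tail inequality.** Let $G_S$ be the event $\{\|q_W(u_S)\|\ge t\}$. By (5),
$$\{\|U\|\ge\Lambda_kt\}\subseteq\bigcup_{S\subseteq[k]}G_S.\tag{7}$$

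Fix $S$. Put $\phi(y)=\mathbf 1\{\|\mathcal D(y)\|\ge t\}$ and $\psi_W(J)=\mathbb E_\sigma\phi(Z^S)$. Fix a value of $W$ for which $G_S$ occurs. As in [4], choose a linear functional $\ell$ of norm one with $\ell(q_W(u_S))=\|q_W(u_S)\|$. We use $\ell$ only to prove a bound for this fixed $W$, so no measurable selection is needed. Define
$$H(J,\sigma)=\ell(\mathcal D(Z^S)),\qquad F(J)=\mathbb E_\sigma H(J,\sigma)-\|q_W(u_S)\|.$$
The function $F$ has degree at most $k$, and it has mean zero by (6).

For fixed $J$, the function $H$ is affine in each column of $\sigma$, because each term of $\mathcal D$ involves at most one bit from each column. Reveal the $k$ columns one at a time. Given the earlier columns, the $j$th martingale increment of $H$ is a linear form in the variables $\sigma_{ij}-\frac12$. It is therefore symmetric, and it is nonnegative with conditional probability at least $\frac12$. Hence
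$$\mathbb P_\sigma(H\ge\mathbb E_\sigma H)\ge2^{-k}.$$
If $F(J)\ge0$ and $H\ge\mathbb E_\sigma H$, then $\|\mathcal D(Z^S)\|\ge t$. Consequently
$$\psi_W\ge2^{-k}\,\mathbf 1_{\{F\ge0\}}.\tag{8}$$

If $|S|\le1$, then $J$ is deterministic or absent, and $F=0$. Integrating (8) over $G_S$ gives $\mathbb P(G_S)\le2^k\,\mathbb P(\|D\|\ge t)$.

If $|S|\ge2$, then (8) and Proposition 9 show that $Q_{1/\theta}(\psi_W)\ge4^{-k}(4e^{2k})^{-8/3}$ on $G_S$. By Markov's inequality and Lemma 10,
$$\mathbb P(G_S)\le4^k(4e^{2k})^{8/3}\,\mathbb P(\|D\|\ge t).$$

Summing over the $2^k$ sets in (7) gives the factor $4^{8/3}(8e^{16/3})^k\le41\cdot1660^k$. This proves Theorem 1. ∎

**Remark (small $k$).** One can instead take $Y^1=Y^0$ in Section 3, so that $\sigma$ plays no role, and apply (4) directly to $F$. This gives (1) with $A=\Lambda_k$ and
$$B=k+1+4\sum_{m=2}^k\binom km(e^2m/2)^k.$$
This bound has the wrong order of growth, but it is better for small $k$. For $k=2$ it gives $\mathbb P(\|U\|\ge7t)\le222\,\mathbb P(\|D\|\ge t)$.

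## 6. Proof of Theorem 2

We follow [4, §5]. For any vector-valued function $a$ on $[k]^k$, inclusion–exclusion gives the Mazur–Orlicz formula
$$\sum_{\pi}a(\pi(1),\dots,\pi(k))=\sum_{\emptyset\ne S\subseteq[k]}(-1)^{k-|S|}\sum_{\mathbf j\in S^k}a(\mathbf j),\tag{9}$$
where $\pi$ runs over the permutations of $[k]$. Apply it to
$$a(\mathbf j)=\sum_{\mathbf i\in I}f_{\mathbf i}(Y_{i_1j_1},\dots,Y_{i_kj_k}).$$
By symmetry of the kernels, the left side of (9) equals $k!\,D$ almost surely.

For $J\in[k]^n$, let $U_J$ be the statistic $U$ evaluated at $(Y_{1J_1},\dots,Y_{nJ_n})$. It has the law of $U$. Let $M_S$ be the average of $U_J$ over $J\in S^n$. Then $M_S=|S|^{-k}\sum_{\mathbf j\in S^k}a(\mathbf j)$, so
$$D=\frac1{k!}\sum_{S\ne\emptyset}(-1)^{k-|S|}|S|^kM_S\quad\text{a.s.}$$
The absolute values of the coefficients sum to $\kappa_k$. This proves the convex inequality. It also shows that, almost surely, $\|D\|\ge\kappa_kt$ implies $\|M_S\|\ge t$ for some $S$.

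Fix $Y$ with $\|M_S\|\ge t$, and apply (4) to $J\mapsto\ell(U_J)$ on $S^n$, where $\ell$ is a norming functional of $M_S$. Integrating over $Y$ gives
$$\mathbb P(\|M_S\|\ge t)\le4(e^2|S|/2)^k\,\mathbb P(\|U\|\ge t).$$
Summing over $S$ yields the factor $4(e^2/2)^kk!\,\kappa_k$. Since $m^k/k!\le e^m$, we have $\kappa_k\le(1+e)^k$. Finally, $e^2(1+e)/2<14$. ∎

## 7. Proof of Theorem 3

If a function on $[n]^k$ is bounded in absolute value by $K$, then its averages over $I$ and over $[n]^k$ differ by at most
$$2K(1-|I|/n^k)\le Kk^2/n=:\varepsilon_n.$$
Below, $K$ depends only on $k$, so $\varepsilon_n\to0$.

### Optimality of $\Lambda_k$

Take $q$ from Lemma 6 with $c_m=\operatorname{sgn}w_m$. Then $|q|\le1$ on $\Delta$, and $q(1,\dots,1)=\Lambda_k$ by Lemma 5. Let $K=\max_{\{0,1\}^k}|q|$.

Let $z\in\{0,1\}^{n\times k}$ contain at most $n$ ones. Its vector $\bar z$ of column means lies in $\Delta$. Since $q$ is multi-affine, the average of $q(z_{i_11},\dots,z_{i_kk})$ over $\mathbf i\in[n]^k$ equals $q(\bar z)$. Therefore
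$$\Big|\frac1{|I|}\sum_{\mathbf i\in I}q(z_{i_11},\dots,z_{i_kk})\Big|\le1+\varepsilon_n.\tag{10}$$

*Part (a).* Given $0<A<\Lambda_k$, put $t=\Lambda_k/A$ and fix $n$ with $1+\varepsilon_n<t$. Let the $X_i$ be Bernoulli variables with mean $\eta$, and let $f_{\mathbf i}=q/|I|$. If all $X_i$ equal $1$, then $U=\Lambda_k$. By (10), $|D|\ge t$ requires at least $n+1$ ones in $Y$. Hence
$$\mathbb P(|U|\ge At)\ge\eta^n,\qquad\mathbb P(|D|\ge t)\le\binom{nk}{n+1}\eta^{n+1}.$$
Letting $\eta\to0$ rules out every finite $B$.

*Part (b).* Let the $X_i$ be uniform on $[M]$. Use the $\ell_\infty$ space whose coordinates are indexed by the sets $V\subseteq[M]$ with $|V|\le n$. Let the $V$th coordinate of the kernel be
$$q\big(\mathbf 1_V(x_1),\dots,\mathbf 1_V(x_k)\big)/|I|.$$
The coordinate $V=\{X_1,\dots,X_n\}$ shows that $\|U\|\ge\Lambda_k$ always. We also have $\|D\|\le K$ always. By (10), $\|D\|\le1+\varepsilon_n$ whenever the entries of $Y$ are distinct, and this event has probability tending to one as $M\to\infty$. Let $M\to\infty$ and then $n\to\infty$.

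### Optimality of $\kappa_k$

Take $q^*=\sum_ra_re_r$ from Lemma 6 with $c_m=(-1)^{k-m}$. The polynomial $\sum_ra_re_re_1^{k-r}$ is homogeneous of degree $k$, and it agrees with $q^*$ on probability vectors. So there is a function $b:[k]^k\to\mathbb R$, symmetric in its arguments, such that
$$\sum_{\mathbf j\in[k]^k}b(\mathbf j)\,v_{j_1}\cdots v_{j_k}=q^*(v)\quad\text{for every probability vector }v.\tag{11}$$
Taking $v=u_S$ gives $\sum_{\mathbf j\in S^k}b(\mathbf j)=(-1)^{k-|S|}|S|^k$. By (9),
$$b(1,2,\dots,k)=\kappa_k.$$
Now let $K=\max|b|$. Applying (11) to the empirical distribution of any $x\in[k]^n$ gives
$$\Big|\frac1{|I|}\sum_{\mathbf i\in I}b(x_{i_1},\dots,x_{i_k})\Big|\le1+\varepsilon_n.\tag{12}$$

*Part (a).* Let the $X_i$ be uniform on $[k]$, and let $f_{\mathbf i}=b/|I|$. By (12), $|U|\le1+\varepsilon_n$ always. With positive probability $Y_{ij}=j$ for all $i,j$, and then $D=\kappa_k$. Given $0<A<\kappa_k$, take $t=\kappa_k/A$ and $n$ large. The left side of (2) is positive and the right side is zero.

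*Part (b).* Let the $X_i$ be uniform on $[M]$. Index the coordinates of $\ell_\infty$ by the maps $c:[M]\to[k]$, and let the $c$th coordinate of the kernel be $b(c(x_1),\dots,c(x_k))/|I|$. By (12), $\|U\|\le1+\varepsilon_n$ always. If the entries of $Y$ are distinct, some $c$ satisfies $c(Y_{ij})=j$ for all $i,j$, and so $\|D\|\ge\kappa_k$. Let $M\to\infty$ and then $n\to\infty$.

### The probability factors: part (c)

In both examples, $n=k$ and $t=1/A$.

For (1), let the $X_i$ be uniform on $[0,1]$, and put $r=\lfloor k/2\rfloor$. If $\{i_{2a-1},i_{2a}\}=\{2a-1,2a\}$ for every $a\le r$, put
$$f_{\mathbf i}(x)=\prod_{a=1}^r\mathbf 1\{x_{2a-1}<x_{2a}\}.$$
Otherwise put $f_{\mathbf i}=0$. Then $U=1$ almost surely, while
$$D=\prod_{a=1}^r\Big(\mathbf 1\{Y_{2a-1,2a-1}<Y_{2a,2a}\}+\mathbf 1\{Y_{2a,2a-1}<Y_{2a-1,2a}\}\Big).$$
Thus $\mathbb P(D\ne0)=(3/4)^r$, and (1) forces $B\ge(4/3)^r$.

For (2), let the $X_i$ be Bernoulli variables with mean $\eta$, and let $f_{\mathbf i}(x)=x_1\cdots x_k$. Then $\mathbb P(U\ne0)=\eta^k$. The statistic $D$ is the permanent of $Y$, so inclusion–exclusion gives $\mathbb P(D\ge1)=k!\,\eta^k+O(\eta^{k+1})$. Letting $\eta\to0$ gives $B\ge k!$. ∎

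## 8. Growth of the constants, and two by-products

**Growth.** Let $\Sigma_k=k!\,\kappa_k=\sum_m\binom kmm^k$. Stirling's formula, applied to the largest term, gives
$$\frac{\Sigma_k^{1/k}}k\longrightarrow\gamma:=\max_{0<x<1}\Big(\frac x{1-x}\Big)^{1-x}\approx1.3211.$$
Hence $\kappa_k^{1/k}\to e\gamma\approx3.5911$. For $2\le m\le k$,
$$|w_m|=m^k\,\frac{k-1}{m-1}\Big(1-\frac1m\Big)^{k-m}.$$
This is at most $km^k$, and it is at least $m^k/4$ when $m\ge k/2$. The terms with $m\ge k/2$ carry at least half of $\Sigma_k$. So $\Sigma_k/8\le\Lambda_k\le k(\Sigma_k+1)$ for $k\ge3$, and $\Lambda_k^{1/k}\sim\gamma k$.

**Signed de Finetti representations.** Every exchangeable law on $\mathcal X^k$, with $\mathcal X$ finite, can be written as $\int\nu^{\otimes k}\,d\lambda(\nu)$ for a signed measure $\lambda$ on probability measures. Janson [7], following a question in [5], studied how large the total variation $\|\lambda\|$ must be.

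The best bound valid for all finite $\mathcal X$ is $\kappa_k$. Indeed, (9) represents a uniformly random ordering of any $k$ points with $\|\lambda\|\le\kappa_k$, and every exchangeable law is a mixture of such laws. Conversely, for a uniformly random permutation of $[k]$, integrating $b$ and using (11) gives $\kappa_k=\int q^*\,d\lambda\le\|\lambda\|$.

**Least deviation on the simplex.** The points $u_S$ with alternating signs appear in work of Xu [12]. He showed that the functional
$$Lg=\sum_{S\ne\emptyset}(-1)^{k-|S|}|S|^{k-1}g(u_S)$$
annihilates polynomials of degree less than $k$. We have $L(v_1\cdots v_k)=1/k$ and $\|L\|=\sum_{m=1}^k\binom kmm^{k-1}$. So the uniform distance on $\Delta$ from $v_1\cdots v_k$ to those polynomials is at least $1/(k\|L\|)$. Xu verified equality for $k=3,4,5$ and conjectured it for larger $k$.

Our polynomial $q^*$ satisfies $|q^*|\le1$ on $\Delta$ and $Lq^*=\|L\|$. Its only term of degree $k$ is therefore $k\|L\|\,v_1\cdots v_k$. Dividing $q^*$ by $k\|L\|$ shows that equality holds for every $k$.
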